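\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsthm, amssymb}
\usepackage[fleqn]{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\Kc}{\mathrm{Kc}}
\newcommand{\mad}{\mathrm{mad}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title{Kempe equivalence of list colorings of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every bipartite graph, the list sizes that force its list colorings to form a single Kempe class. Lists of size $k$ do so if and only if the maximum average degree is less than $2k-2$, so three colors per list suffice for bipartite planar graphs. As applications, we answer a question of Alon, Brice\~no, Chandgotia, Magazinov and Spinka on colorings of $\ZZ^d$, and we prove two conjectures of Feghali on planar graphs in the case that adjacent lists share at most two colors.
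\end{abstract}

\section{Introduction}

A \emph{list assignment} $L$ of a graph $G$ gives each vertex $v$ a finite set $L(v)$ of colors. An \emph{$L$-coloring} is a map $\varphi$ with $\varphi(v) \in L(v)$ for every vertex $v$ and $\varphi(u) \neq \varphi(v)$ for every edge $uv$. When all lists equal $[k] = \{1, \dots, k\}$, we speak of \emph{$k$-colorings}.

Given two colors $a$ and $b$, the components of the subgraph induced by the vertices colored $a$ or $b$ are called \emph{Kempe chains}; a chain may be a single vertex. Exchanging $a$ and $b$ on one chain is a \emph{$K$-change}, and it is \emph{valid} if the result is again an $L$-coloring. Two $L$-colorings are \emph{$L$-equivalent} if a sequence of valid $K$-changes leads from one to the other. We write $\Kc(G, L)$ for the number of equivalence classes, or \emph{Kempe classes}. As in \cite{CM}, for a function or a constant $f$, we call $G$ \emph{$f$-swappable} if $\Kc(G, L) = 1$ whenever $|L(v)| = f(v)$ for all $v$. The maximum average degree of a nonempty subgraph of $G$ is denoted $\mad(G)$.

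Markov chains that sample colorings by $K$-changes are irreducible only if there is a single Kempe class (see \cite{Mohar}), and lists appear as soon as the colors of some vertices are held fixed. Las Vergnas and Meyniel \cite{LVM} proved that the $k$-colorings of a $(k-1)$-degenerate graph form one class, and their proof works for lists. Mohar's conjecture on $k$-colorings of $k$-regular graphs was settled in \cite{BBFJ, FJP} and extended to lists by Cranston and Mahmoud \cite{CM}. Lists whose sizes are the degrees were treated by Chakraborty, Feghali and Mahmoud \cite{CFM} for $4$-connected graphs, and by Wang \cite{Wang} for $3$-connected graphs. In all these results, every subgraph has a vertex whose list is at least as large as its degree. For planar graphs, the $5$-colorings form one class \cite{Meyniel}, and so do the $4$-colorings if the graph is $3$-colorable \cite{Mohar} or $4$-critical \cite{Feghali}. Feghali \cite{Feghali} conjectured that the two choosability theorems of Thomassen \cite{T5, T3} also have Kempe versions: a planar graph should have one Kempe class if its lists have size at least $5$, or if it has girth $5$ and its lists have size at least $3$.

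Our main result determines the right list sizes for all bipartite graphs. They are only about half of the degrees.

\begin{theorem}\label{thm:main}
Let $G$ be a bipartite graph, and let $f: V(G) \rightarrow \{2, 3, \dots\}$. Then $G$ is $f$-swappable if and only if every nonempty subgraph $H$ of $G$ satisfies
\begin{equation}\label{eq:main}
|E(H)| < \sum_{v \in V(H)} (f(v) - 1).
\end{equation}
In particular, for $k \geq 2$, the graph $G$ is $k$-swappable if and only if $\mad(G) < 2k - 2$.
\end{theorem}

With $\leq$ in place of $<$, condition (\ref{eq:main}) is the one under which the theorem of Alon and Tarsi \cite{AT} produces a coloring. They deduced that bipartite planar graphs are $3$-choosable, and Theorem \ref{thm:main} shows that these graphs are $3$-swappable. For a $\Delta$-regular bipartite graph, it replaces the bound $\Delta$ of \cite{CM} by the exact value $\lfloor \Delta/2 \rfloor + 2$. Bipartiteness cannot be traded for planarity and large girth. Indeed, the union of two odd cycles that meet in a single edge satisfies (\ref{eq:main}) when $f$ is the degree function, yet it is not $f$-swappable \cite[Example 1]{CM}.

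Our first application concerns the set $X_q^d$ of $q$-colorings of the lattice $\ZZ^d$. Alon, Brice\~no, Chandgotia, Magazinov and Spinka \cite[Section 5.2]{ABCMS} call this set \emph{Kempe move connected} if, for every $n$, any two of its members that agree outside the box $[n]^d$ are joined by $K$-changes on chains inside the box. They asked for which $q$ and $d$ this holds. They noted that recoloring single vertices is enough when $q = 3$ or $q \geq 2d + 2$, and they knew of no pair for which the property fails. We give the complete answer.

\begin{theorem}\label{thm:lattice}
Let $d \geq 2$ and $q \geq 3$. Then $X_q^d$ is Kempe move connected if and only if $q = 3$ or $q > 3d/2 + 1$. Moreover, the required $K$-changes exist for a given $n$ whenever $q > d + 1 + d/n$, and hence whenever $q \geq d + 2$ and $n > d$.
\end{theorem}

The method also applies to graphs that are not bipartite. We do not settle Feghali's two conjectures, but we prove both under one extra hypothesis on the lists. For lists of size $3$, it says only that adjacent vertices have different lists.

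\begin{theorem}\label{thm:planar}
Let $G$ be a planar graph, and let $L$ be a list assignment with $|L(u) \cap L(v)| \leq 2$ for every edge $uv$. Then $\Kc(G, L) = 1$ in each of the following cases:
\begin{enumerate}[(i)]
\item all lists have size at least $5$;
\item $G$ has girth at least $5$ and all lists have size at least $3$.
\end{enumerate}
\end{theorem}

Finally, when the chromatic number is bounded, we gain a constant factor over the condition $k > \mad(G)$ that follows from \cite{LVM}. This includes ordinary $k$-colorings.

\begin{theorem}\label{thm:chromatic}
Let $r \geq 2$, and let $G$ be an $r$-colorable graph. If $k > 1 + \frac{2r-3}{2r-2}\,\mad(G)$, then $G$ is $k$-swappable.
\end{theorem}

The idea is to view the $L$-colorings as points of a complex projective variety. Each vertex $v$ contributes $|L(v)| - 1$ dimensions and each edge contributes one equation. Condition (\ref{eq:main}) forces this variety to be connected, and every curve on it can be turned into a sequence of $K$-changes.

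\section{Preliminaries}

We first collect the combinatorial and geometric facts that the proofs use. Two colorings $\varphi$ and $\psi$ are \emph{$\{a,b\}$-similar} if, for every vertex $v$, either $\varphi(v) = \psi(v)$ or $\{\varphi(v), \psi(v)\} = \{a, b\}$.

\begin{lemma}\label{lem:similar}
Any two $\{a,b\}$-similar $L$-colorings are $L$-equivalent.
\end{lemma}

\begin{proof}
The two colorings have the same Kempe chains in colors $a$ and $b$. On each chain they either agree or differ by the exchange of $a$ and $b$. These exchanges can be made one at a time, and each is valid.
\end{proof}

\begin{lemma}[Hakimi~\cite{Hakimi}]\label{lem:hakimi}
Let $M$ be a loopless multigraph, and let $h: V(M) \rightarrow \ZZ$. If every set $S \subseteq V(M)$ spans at most $\sum_{v \in S} h(v)$ edges, then $M$ has an orientation in which every vertex $v$ has outdegree at most $h(v)$.
\end{lemma}

\begin{lemma}[Alon and Tarsi~\cite{AT}]\label{lem:at}
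If a bipartite graph has an orientation in which every vertex $v$ has outdegree less than $|L(v)|$, then it has an $L$-coloring.
\end{lemma}

The next lemma follows by planar duality from a theorem of Edmonds and Johnson \cite{EJ}, and is also a special case of a theorem of Guenin \cite{Guenin}.

\begin{lemma}[\cite{EJ, Guenin}]\label{lem:odd}
Let $H$ be a planar graph, and let $y: E(H) \rightarrow [0, \infty)$ have sum at least $1$ on every odd cycle. Then $H$ can be made bipartite by deleting at most $\sum_{e} y(e)$ edges.
\end{lemma}

A \emph{variety} is a quasi-projective algebraic set over $\mathbb{C}$, possibly reducible, with the Zariski topology. Besides basic properties of dimension, we need three standard facts: Krull's principal ideal theorem, Stein factorization \cite[Corollary III.11.5]{Hartshorne}, and the lemma on curves in \cite[Section 6]{Mumford} combined with normalization.

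\begin{lemma}\label{lem:geometry}
The following statements hold.
\begin{enumerate}[(i)]
\item If a closed subset of an irreducible variety of dimension $s$ is locally defined by $t$ equations, then each of its irreducible components has dimension at least $s - t$.
\item Every projective morphism of varieties is a surjective morphism with connected fibers followed by a finite morphism.
\item Any two points of an irreducible projective variety lie in the image of a morphism from a nonsingular irreducible curve.
\end{enumerate}
\end{lemma}

The next proposition is a connectedness theorem of the kind proved by Fulton and Hansen \cite{FH} and, for products of projective spaces, by Debarre \cite{Debarre}. We give a direct proof. Passing to pairs of solutions is a device familiar from proofs of Bertini's theorem \cite{Jouanolou}.

\begin{proposition}\label{prop:connected}
Let $M$ be a loopless multigraph, and let $E_v$ be a finite-dimensional complex vector space for each vertex $v$. Suppose that every nonempty set $S \subseteq V(M)$ spans fewer than $\sum_{v \in S} (\dim E_v - 1)$ edges. For each edge $e = uv$, let $\beta_e$ be any bilinear form on $E_u \times E_v$. Then
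\[
X_\beta = \Big\{ x \in \prod_{v} \PP(E_v) : \beta_e(x_u, x_v) = 0 \text{ for every edge } e = uv \Big\}
\]
has at most one connected component.
\end{proposition}

\begin{proof}
Let $m = |E(M)|$, and let $m(S)$ be the number of edges spanned by $S$. The hypothesis for $S = \{v\}$ gives $\dim E_v \geq 2$. Let $\Pi = \prod_v \PP(E_v)$, and let $F$ be the vector space of all families $\beta = (\beta_e)$. Consider the closed sets
\begin{align*}
W &= \{(x, \beta) \in \Pi \times F : x \in X_\beta\}, \\
Z &= \{(x, x', \beta) \in \Pi \times \Pi \times F : x, x' \in X_\beta\}.
\end{align*}

We first show that $Z$ is irreducible. By Lemma \ref{lem:geometry}(i), each of its irreducible components has dimension at least $N = 2\dim \Pi + \dim F - 2m$. For $S \subseteq V(M)$, let $\Pi_S$ be the set of pairs $(x, x')$ such that $x_v = x'_v$ exactly when $v \in S$. This is an irreducible locally closed subset of $\Pi \times \Pi$ of codimension $\sum_{v \in S}(\dim E_v - 1)$.

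Fix $(x, x') \in \Pi_S$ and an edge $e = uv$. The equations $\beta_e(x_u, x_v) = 0$ and $\beta_e(x'_u, x'_v) = 0$ are nontrivial linear conditions on $\beta_e$. They are dependent exactly when the lines $x_u \otimes x_v$ and $x'_u \otimes x'_v$ coincide, that is, when $u, v \in S$. So the part $Z_S$ of $Z$ that lies over $\Pi_S$ is a vector bundle of rank $\dim F - 2m + m(S)$. It is irreducible, and
\[
\dim Z_S = N + m(S) - \sum_{v \in S}(\dim E_v - 1),
\]
which is less than $N$ unless $S = \emptyset$. Every irreducible component of $Z$ is the closure of some $Z_S$. Hence the closure of $Z_\emptyset$ is the only one.

By Lemma \ref{lem:geometry}(ii), the projection $W \rightarrow F$ equals $\rho \circ \sigma$, where $\sigma: W \rightarrow Y$ is surjective with connected fibers and $\rho: Y \rightarrow F$ is finite. The variety
\[
Q = \{(y, y') \in Y \times Y : \rho(y) = \rho(y')\}
\]
is the image of $Z$ under $(x, x', \beta) \mapsto (\sigma(x, \beta), \sigma(x', \beta))$, so it is irreducible. Its first projection to $Y$ has finite fibers, so $\dim Q \leq \dim Y$. The diagonal of $Y \times Y$ is a closed subset of $Q$ of dimension $\dim Y$, and must therefore be all of $Q$. Thus $\rho$ is injective, and every nonempty $X_\beta$ is isomorphic to a fiber of $\sigma$.
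\end{proof}

\section{The proof of Theorem \ref{thm:main}}

We work in a setting that is wide enough to give the other three theorems as well. Let $G$ be a graph with a list assignment $L$, and let $A$ and $B$ be disjoint sets of vertices. An edge is \emph{inner} if both its ends are in $A$ or both are in $B$. The \emph{weight} of an inner edge $uv$ is $\max\{1, |L(u) \cap L(v)|\}$, and every other edge has weight $1$. For $S \subseteq A \cup B$, let $w(S)$ be the total weight of the edges with both ends in $S$.

Let $M$ be the multigraph obtained from $G[A \cup B]$ by replacing each inner edge $uv$ with $|L(u) \cap L(v)|$ parallel edges, labeled by the colors in $L(u) \cap L(v)$. Every set $S$ spans at most $w(S)$ edges of $M$.

\begin{lemma}\label{lem:key}
Suppose that $V(G) = A \cup B$ and that $w(S) < \sum_{v \in S}(|L(v)| - 1)$ for every nonempty $S \subseteq V(G)$. Then any two $L$-colorings of $G$ are $L$-equivalent.
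\end{lemma}

\begin{proof}
Let $C$ be the union of the lists. We may assume that $C$ is a set of integers. For each vertex $v$, let $E_v$ be the complex vector space with coordinates $x_{v,c}$ for $c \in L(v)$. Let $X \subseteq \prod_v \PP(E_v)$ be defined by the equations
\begin{align}
\sum_{c \in L(u) \cap L(v)} x_{u,c}\, x_{v,c} &= 0 && \text{for each edge $uv$ between $A$ and $B$,} \label{eq:cross}\\
x_{u,c}\, x_{v,c} &= 0 && \text{for each inner edge $uv$ and each $c \in L(u) \cap L(v)$.} \label{eq:inner}
\end{align}
There is one bilinear equation for each edge of $M$. By Proposition \ref{prop:connected}, $X$ has at most one connected component.

For $x \in X$, let $\varphi_x(v)$ be the smallest color $c$ with $x_{v,c} \neq 0$ if $v \in A$, and the largest such color if $v \in B$. Every $L$-coloring $\varphi$ arises in this way: the point whose only nonzero coordinates are the $x_{v, \varphi(v)}$ makes every term in (\ref{eq:cross}) and (\ref{eq:inner}) vanish. It therefore suffices to show that the maps $\varphi_x$ are pairwise $L$-equivalent $L$-colorings. The two claims below do this. They are a concrete form of the principle that the fixed points of a torus acting on a connected projective variety are linked by invariant curves.

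A \emph{profile} is a family of values $\omega_{v,c} \in \ZZ \cup \{\infty\}$, for $v \in V(G)$ and $c \in C$, such that
\begin{enumerate}[(P1)]
\item for each $v$, the colors $c$ with $\omega_{v,c} < \infty$ form a nonempty subset of $L(v)$; and
\item for each edge $uv$, if $\min_{c}(\omega_{u,c} + \omega_{v,c})$ is finite, then $uv$ is not inner and at least two colors attain the minimum.
\end{enumerate}
Put $\varepsilon_v = 1$ for $v \in A$ and $\varepsilon_v = -1$ for $v \in B$. The \emph{walls} of a profile $\omega$ are the hyperplanes
\[
H_{v,a,b} = \{p \in \mathbb{R}^C : \omega_{v,a} + \varepsilon_v p_a = \omega_{v,b} + \varepsilon_v p_b\},
\]
where $a \neq b$ and both $\omega_{v,a}$ and $\omega_{v,b}$ are finite. A point $p \in \mathbb{R}^C$ is \emph{generic} if it lies on no wall. For generic $p$, let $\psi_p(v)$ be the unique color $c$ that minimizes $\omega_{v,c} + \varepsilon_v p_c$.

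\begin{claim}\label{cl:profile}
For a fixed profile $\omega$, the maps $\psi_p$ with $p$ generic are pairwise $L$-equivalent $L$-colorings.
\end{claim}

\begin{proof}
By (P1), $\psi_p(v) \in L(v)$. Suppose that $\psi_p(u) = \psi_p(v) = a$ for an edge $uv$. Then $\omega_{u,a} + \omega_{v,a}$ is finite, so by (P2) we may assume that $u \in A$ and $v \in B$. For every $c \neq a$, we have
\[
\omega_{u,a} + p_a < \omega_{u,c} + p_c \quad \text{and} \quad \omega_{v,a} - p_a < \omega_{v,c} - p_c.
\]
Adding these inequalities shows that only $a$ attains the minimum in (P2), a contradiction. So $\psi_p$ is an $L$-coloring.

The coloring $\psi_p$ is constant on each region of the complement of the walls. Any two regions are linked by a sequence of regions in which consecutive ones are separated by just one hyperplane of the arrangement. Let $p$ and $p'$ lie in consecutive regions. The hyperplane between them has an equation $p_a - p_b = \text{constant}$, and it determines the pair $\{a, b\}$. If $\psi_p(v) = c$ and $\psi_{p'}(v) = c' \neq c$, then $H_{v,c,c'}$ separates $p$ from $p'$, and so $\{c, c'\} = \{a, b\}$. Thus $\psi_p$ and $\psi_{p'}$ are $\{a,b\}$-similar, and Lemma \ref{lem:similar} applies.
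\end{proof}

\begin{claim}\label{cl:curve}
Let $\gamma: \Gamma \rightarrow X$ be a morphism from a nonsingular irreducible curve. Then the maps $\varphi_{\gamma(z)}$ with $z \in \Gamma$ are pairwise $L$-equivalent $L$-colorings.
\end{claim}

\begin{proof}
For each $v$, the map $\gamma_v: \Gamma \rightarrow \PP(E_v)$ is given by rational functions $g_{v,c}$ on $\Gamma$, for $c \in L(v)$, not all zero. These functions satisfy (\ref{eq:cross}) and (\ref{eq:inner}). Put $g_{v,c} = 0$ for $c \notin L(v)$. Let $\psi(v)$ be the smallest color $c$ with $g_{v,c} \neq 0$ if $v \in A$, and the largest such color if $v \in B$.

Fix $z \in \Gamma$, and let $\omega_{v,c}$ be the order of $g_{v,c}$ at $z$, the zero function having order $\infty$. If a sum of rational functions is zero and not all its terms are zero, then at least two terms have the smallest order at $z$. Hence (\ref{eq:cross}) and (\ref{eq:inner}) give (P2), and $\omega$ is a profile. Moreover, the nonzero coordinates of $\gamma_v(z)$ are those indexed by the colors $c$ that minimize $\omega_{v,c}$.

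Now let $p_c = tc$ for all $c \in C$, where $t > 0$. This point is generic for all but finitely many $t$. For small $t$ we have $\psi_p = \varphi_{\gamma(z)}$, and for large $t$ we have $\psi_p = \psi$. By Claim \ref{cl:profile}, $\varphi_{\gamma(z)}$ and $\psi$ are $L$-equivalent $L$-colorings. As $\psi$ does not depend on $z$, the claim follows.
\end{proof}

By Claim \ref{cl:curve} and Lemma \ref{lem:geometry}(iii), every $\varphi_x$ is an $L$-coloring, and its Kempe class is constant on each irreducible component of $X$. There are finitely many such components and each is closed. So the Kempe class is constant on each connected component of $X$, and hence on $X$.
\end{proof}

Next we show that $K$-changes made outside $A \cup B$ can be followed inside. This step plays the role that the extension lemma of Cranston and Mahmoud \cite{CM} plays for lists as large as the degrees. Inner edges are handled by deleting shared colors along an orientation, as in \cite{KTV}. For $v \in A \cup B$, let $\partial(v)$ be the number of neighbors of $v$ outside $A \cup B$.

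\begin{lemma}\label{lem:lift}
Let $U = A \cup B$, and suppose that $w(S) \leq \sum_{v \in S}(|L(v)| - 1 - \partial(v))$ for every $S \subseteq U$. Then any two $\{a,b\}$-similar $L$-colorings $\varphi_1, \varphi_2$ of $G - U$ extend to $\{a,b\}$-similar $L$-colorings of $G$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hakimi}, we can orient $M$ so that each $v$ has outdegree at most $|L(v)| - 1 - \partial(v)$. For each labeled edge, delete its label from the list of its tail, and call the resulting lists $L_0$. The ends of every inner edge now have disjoint lists. Let $D$ be the bipartite digraph on $U$ formed by the edges between $A$ and $B$. Then
\[
|L_0(v)| \geq d^+_D(v) + \partial(v) + 1 \quad \text{for every } v \in U.
\]

Let $j(v)$ be the number of neighbors of $v$ outside $U$ that are colored $a$ or $b$, and put $r(v) = |L_0(v) \cap \{a, b\}| - j(v)$. Let $R(v)$ be the set of colors of $L_0(v) \setminus \{a, b\}$ that appear on no neighbor of $v$ outside $U$. All of these are the same for $\varphi_1$ and $\varphi_2$. For $i \in \{1, 2\}$, let $R_i(v)$ be the set of colors of $L_0(v) \cap \{a, b\}$ that $\varphi_i$ uses on no neighbor of $v$. Then $|R_i(v)| \geq r(v)$, and
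\begin{equation}\label{eq:rest}
|R(v)| \geq |L_0(v)| - |L_0(v) \cap \{a,b\}| - (\partial(v) - j(v)) > d^+_D(v) - r(v).
\end{equation}

We look for a set $J \subseteq U$ such that a vertex $v \in U$ lies in $J$ if and only if it has fewer than $r(v)$ outneighbors in $J$, with respect to $D$. For $P \subseteq A$, let $P^*$ be the set of $v \in B$ with fewer than $r(v)$ outneighbors in $P$. Define $P^* \subseteq A$ for $P \subseteq B$ in the same way. Both operations reverse inclusion, so $P \mapsto P^{**}$ preserves inclusion on the subsets of $A$. Iterating it from the empty set, we reach a set $P$ with $P^{**} = P$. Then $J = P \cup P^*$ is as required.

In $D[J]$, every vertex $v$ has outdegree less than $r(v)$. By Lemma \ref{lem:at}, $D[J]$ has an $R_i$-coloring $\psi_i$ for $i \in \{1, 2\}$. In $D - J$, every vertex $v$ has outdegree at most $d_D^+(v) - r(v)$. By (\ref{eq:rest}) and Lemma \ref{lem:at}, $D - J$ has an $R$-coloring $\psi$. Since $\psi_i$ uses only $a$ and $b$, while $\psi$ uses neither, $\varphi_i \cup \psi_i \cup \psi$ is an $L$-coloring of $G$. The two colorings so obtained are $\{a,b\}$-similar.
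\end{proof}

We call the pair $(A, B)$ \emph{light} in $G$ if the edges of $G$ with at least one end in $A \cup B$ have total weight less than $\sum_{v \in A \cup B}(|L(v)| - 1)$. Note that $(\emptyset, \emptyset)$ is not light.

\begin{proposition}\label{prop:light}
Let $G$ be any graph with a list assignment $L$. If every nonempty induced subgraph of $G$ has a light pair, then $\Kc(G, L) = 1$.
\end{proposition}

\begin{proof}
We use induction on $|V(G)|$; the graph with no vertices has exactly one coloring. Choose a light pair $(A, B)$ in $G$ with $U = A \cup B$ as small as possible, and take weights with respect to this pair.

Let $S$ be a nonempty subset of $U$. The pair $(A \setminus S, B \setminus S)$ is not light, and passing to it increases no weight. So the edges that meet $U \setminus S$ have total weight at least $\sum_{v \in U \setminus S}(|L(v)| - 1)$. The edges that meet $U$ but not $U \setminus S$ have total weight $w(S) + \sum_{v \in S} \partial(v)$. Since $(A, B)$ is light, subtraction gives
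\begin{equation}\label{eq:hall}
w(S) < \sum_{v \in S}(|L(v)| - 1 - \partial(v)).
\end{equation}

Let $\varphi$ be an $L$-coloring of $G - U$. For $v \in U$, delete from $L(v)$ the colors that $\varphi$ uses on neighbors of $v$. Each list loses at most $\partial(v)$ colors and no weight increases. By (\ref{eq:hall}), Lemma \ref{lem:key} applies to $G[U]$ with the reduced lists. Together with Lemma \ref{lem:similar}, this shows that all extensions of $\varphi$ to $G$ are $L$-equivalent.

By induction, $\Kc(G - U, L) = 1$. By (\ref{eq:hall}) and Lemma \ref{lem:lift} with $\varphi_1 = \varphi_2$, every $L$-coloring of $G - U$ extends to $G$. If two $L$-colorings of $G - U$ differ by one $K$-change, then they have $L$-equivalent extensions by Lemmas \ref{lem:lift} and \ref{lem:similar}. By the previous paragraph, all their extensions are then $L$-equivalent. It follows that $\Kc(G, L) = 1$.
\end{proof}

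It remains to deduce Theorem \ref{thm:main}. The lists used for the necessity of (\ref{eq:main}) generalize those given for cycles in \cite[Example 1]{CM}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that (\ref{eq:main}) holds, and let $|L(v)| = f(v)$ for all $v$. A bipartition of a nonempty induced subgraph has no inner edges, so it is a light pair in that subgraph. By Proposition \ref{prop:light}, $\Kc(G, L) = 1$.

Conversely, let $H$ be a minimal nonempty subgraph that violates (\ref{eq:main}). By minimality, $H$ has exactly $\sum_{v \in V(H)}(f(v) - 1)$ edges, and Lemma \ref{lem:hakimi} applies to $H$ with $h = f - 1$. So $H$ has an orientation in which each $v$ has outdegree exactly $f(v) - 1 \geq 1$. Use the vertices of $H$ as colors, and let $L(v)$ consist of $v$ and its outneighbors. Give each vertex $v$ outside $H$ a list of $f(v)$ colors that occur in no other list.

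Let $\varphi$ be any $L$-coloring with $\varphi(v) = v$ for all $v \in V(H)$. A valid $K$-change that recolors some $v \in V(H)$ must give it the color of an outneighbor $u$. But then $u$ is in the chain and receives the color $v \notin L(u)$. Hence every coloring that is $L$-equivalent to $\varphi$ agrees with $\varphi$ on $H$. On the other hand, $H$ has a directed cycle. Giving each vertex of this cycle the color of its successor produces an $L$-coloring that differs from $\varphi$ on $H$. So $\Kc(G, L) \geq 2$.
\end{proof}

\section{The proofs of Theorems \ref{thm:lattice}, \ref{thm:planar} and \ref{thm:chromatic}}

A $q$-coloring $\varphi$ of $\ZZ^d$ defines lists on the box $[n]^d$: let $L_\varphi(v)$ be the set of colors that $\varphi$ uses on no neighbor of $v$ outside the box. The $q$-colorings that agree with $\varphi$ outside the box correspond to the $L_\varphi$-colorings of the box. The $K$-changes on chains inside the box correspond to the valid $K$-changes. We start with the negative part of Theorem \ref{thm:lattice}.

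\begin{lemma}\label{lem:box}
If $4 \leq q \leq 3d/2 + 1$, then $\Kc([2]^d, L_\varphi) \geq 2$ for some $q$-coloring $\varphi$ of $\ZZ^d$.
\end{lemma}

\begin{proof}
We take the colors to be the residues modulo $q$. Let $j = \lfloor q/3 \rfloor \geq 1$. The residues $0, \pm 1, \dots, \pm j$ are distinct, and the set $T$ of the other $q - 2j - 1$ residues is nonempty because $q \geq 4$. We have
\[
2j \leq \frac{2q}{3} < d + 1 \quad \text{and} \quad q - j - 1 \leq \frac{2q - 1}{3} < d + 1,
\]
so $2j \leq d$ and $|T| \leq d - j$. Choose $\tau_1, \dots, \tau_{d-j} \in T$ so that every element of $T$ occurs. We view $\ZZ^d$ as a product of $j$ copies of $\ZZ^2$ and $d - 2j$ copies of $\ZZ$, and define a $q$-coloring $c_i$ of the $i$th factor for each $i \in [d - j]$.

Suppose first that $i \leq j$. Let $u_0u_1u_2u_3$ be the $4$-cycle on $[2]^2$, with indices modulo $4$. Give these vertices the colors $0, i, 2i, i$ in this order. Put $\delta_i(u_s) = c_i(u_{s+1}) - c_i(u_s)$, so that $\delta_i$ takes the values $i, i, -i, -i$. We want the two neighbors of $u_s$ outside $[2]^2$ to receive, in some order, the two distinct colors
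\[
c_i(u_s) - \delta_i(u_s) \quad \text{and} \quad c_i(u_s) + \tau_i.
\]
If we join the two outside neighbors of each $u_s$ by an auxiliary edge, then the eight outside neighbors induce an $8$-cycle. By Lemma \ref{lem:at}, this cycle can be colored from the lists of size two just described. Now color the four corners of $\{0,1,2,3\}^2$ greedily, and extend the coloring to $\ZZ^2$ by repeated reflection in the sides of this square. For $i > j$, let $c_i$ be any $q$-coloring of $\ZZ$ that gives the points $0, 1, 2, 3$ the colors $\tau_i, 0, 1, 1 + \tau_i$.

For $v = (v_1, \dots, v_{d-j})$, let $\varphi(v) = \sum_i c_i(v_i)$. This is a $q$-coloring of $\ZZ^d$. If $v \in [2]^d$, then the colors on its neighbors outside the box are $\varphi(v) + \tau$ for $\tau \in T$ and $\varphi(v) - \delta_i(v_i)$ for $i \leq j$. Hence
\[
L_\varphi(v) = \{\varphi(v)\} \cup \{\varphi(v) + \delta_i(v_i) : i \leq j\}.
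\]
The map $v \mapsto \varphi(v) + \delta_1(v_1)$ is a second $L_\varphi$-coloring of the box, since it is obtained by rotating the colors of the $4$-cycle in the first factor.

It is now enough to show that $\varphi$ admits no valid $K$-change. Such a change would give some vertex $v$ the color $\varphi(v) + \delta_i(v_i)$ for some $i \leq j$. Let $z_s$ be the vertex obtained from $v$ by replacing $v_i$ with $u_s$. For some $t$, the vertices $z_0, z_1, z_2, z_3$ have the colors $t, t + i, t + 2i, t + i$. If $v \in \{z_3, z_0\}$, then the chain has colors $t$ and $t + i$ and contains $z_1$, whose list misses $t$. If $v \in \{z_1, z_2\}$, then the chain has colors $t + i$ and $t + 2i$ and contains $z_3$, whose list misses $t + 2i$. In neither case is the change valid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
For $n = 1$, a single $K$-change always suffices. Let $n \geq 2$ and $q > d + 1 + d/n$, and let $\varphi$ be a $q$-coloring of $\ZZ^d$. If $s(v)$ coordinates of $v \in [n]^d$ lie in $\{1, n\}$, then $|L_\varphi(v)| \geq q - s(v)$.

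Consider an edge of the box along which one coordinate changes from $i$ to $i + 1$. Let it send a charge of $i/n$ to the former end and $1 - i/n$ to the latter. In each direction, a vertex receives $1/n$ if its coordinate lies in $\{1, n\}$, and $1 + 1/n$ otherwise. So the total charge of $v$ is
\[
d - s(v) + d/n < q - s(v) - 1 \leq |L_\varphi(v)| - 1.
\]
The number of edges of a subgraph is at most the total charge of its vertices. Thus the function $f(v) = |L_\varphi(v)|$ is at least $2$ and satisfies (\ref{eq:main}). By Theorem \ref{thm:main}, $\Kc([n]^d, L_\varphi) = 1$. This proves the second assertion, and shows that $X_q^d$ is Kempe move connected when $q > 3d/2 + 1$.

For $q = 3$, it is known that two colorings that agree outside a box are joined by recolorings of single vertices of the box; see \cite[Section 5.2]{ABCMS}. Lemma \ref{lem:box} covers the remaining values of $q$.
\end{proof}

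\begin{proof}[Proof of Theorem \ref{thm:planar}]
Let $g = 3$ in case (i) and $g = 5$ in case (ii). In both cases, $G$ has girth at least $g$, and $|L(v)| - 1 \geq (g+1)/(g-2)$ for all $v$. Let $H$ be a nonempty induced subgraph with $n$ vertices and $m$ edges. By Euler's formula, $m < gn/(g - 2)$. By Lemma \ref{lem:odd} with $y = 1/g$, there is a partition $(A, B)$ of $V(H)$ with at most $m/g$ inner edges. Each inner edge has weight at most $2$, so the total weight is at most
\[
m + \frac{m}{g} < \frac{g+1}{g-2}\, n \leq \sum_{v \in V(H)}(|L(v)| - 1).
\]
Hence $(A, B)$ is light in $H$, and Proposition \ref{prop:light} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chromatic}]
Let all lists have size $k$, and let $H$ be a nonempty induced subgraph with $n$ vertices and $m$ edges. Fix an $r$-coloring of $H$, choose two distinct colors uniformly at random, and let $A$ and $B$ be their color classes. There are no inner edges. The expected number of edges of $H$ that meet $A \cup B$ is
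\[
\frac{4r - 6}{r(r-1)}\, m \leq \frac{2n}{r} \cdot \frac{2r-3}{2r-2}\, \mad(G) < \frac{2n}{r}\,(k - 1),
\]
and the last expression is the expected value of $(k-1)|A \cup B|$. So some choice of $(A, B)$ is light in $H$, and Proposition \ref{prop:light} applies.
\end{proof}

\section{Final remarks}

Feghali's two conjectures remain open when adjacent lists may share three or more colors. They would follow if Proposition \ref{prop:light} held with all weights capped at $2$, but for general graphs this is false, as $K_5$ with equal lists of size $4$ shows. For arbitrary lists, we can at least prove that no Kempe class is small. The first step below is the counting argument of \cite[Section 2]{ABCMS}.

\begin{proposition}\label{prop:large}
Let all lists of a graph $G$ have size at most $k$, where $k \geq 2$, and let $s = \sum_v (|L(v)| - 1) - |E(G)|$. Then every Kempe class has at least $k^{s/(k-1)}$ members.
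\end{proposition}

\begin{proof}
We use induction on $s$, the case $s \leq 0$ being trivial. Let $\varphi$ belong to a class $\mathcal{K}$. Each pair $(v, c)$ with $c \in L(v) \setminus \{\varphi(v)\}$ determines the chain through $v$ in colors $\varphi(v)$ and $c$. A chain on $t$ vertices has at least $t - 1$ edges, and if its $K$-change is not valid, then it arises from at most $t - 1$ pairs. Each edge lies in exactly one chain and $s > 0$, so some $K$-change is valid.

Hence some vertex $v$ takes exactly $j \geq 2$ colors on $\mathcal{K}$. For each such color $c$, delete the other $j - 1$ from $L(v)$. The members of $\mathcal{K}$ that give $v$ the color $c$ form a nonempty union of Kempe classes for the new lists. By induction, $|\mathcal{K}| \geq j \cdot k^{(s - j + 1)/(k-1)}$. Finally, $j \geq k^{(j-1)/(k-1)}$ by the concavity of the logarithm.
\end{proof}

Thus, in a planar graph on $n$ vertices, every Kempe class has at least $5^{n/4}$ members if the lists have size $5$, and at least $3^{n/6}$ members if the girth is at least $5$ and the lists have size $3$.

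A digraph is \emph{kernel-perfect} if every induced subdigraph has an independent set containing an outneighbor of each of its other vertices. Every orientation of a bipartite graph is kernel-perfect, and Lemma \ref{lem:at} holds for all kernel-perfect orientations. We expect Kempe equivalence to extend in the same way.

\begin{conjecture}
If $G$ has a kernel-perfect orientation in which every vertex $v$ has outdegree at most $|L(v)| - 2$, then $\Kc(G, L) = 1$.
\end{conjecture}

Lastly, our proof gives no useful bound on the number of $K$-changes.

\begin{conjecture}
There is a polynomial $p$ such that, for every bipartite planar graph on $n$ vertices with lists of size $3$, any two list colorings are joined by at most $p(n)$ valid $K$-changes.
\end{conjecture}

\end{document}
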